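\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Reaction--diffusion systems with unbounded fractional noise]
{Global pathwise solutions and random attractors for reaction--diffusion systems with unbounded multiplicative fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stochastic PDEs, fractional Brownian motion, rough paths, random dynamical systems, random attractors}

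\begin{abstract}
We study reaction--diffusion systems on a torus of any dimension, driven through a pointwise nonlinearity by a Hilbert space valued fractional Brownian motion with Hurst parameter $H\in(1/3,1/2]$. The coefficients are smooth and unbounded, and no growth condition is imposed on their derivatives of order two or more. We prove that, outside a single null set, every continuous initial condition has a global pathwise solution, so that the system generates a random dynamical system. This holds for Lipschitz coefficients, and also for a drift which is dissipative of order $q>1$ together with a noise coefficient of order $\nu<1+(q-1)H$. In the second case there is a compact random attractor for every intensity of the noise. It has finite fractal dimension if the higher derivatives grow polynomially. The exponent $1+(q-1)H$ cannot be increased. The proof rests on an induction over time scales, which turns estimates for one initial condition into estimates for all of them.
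\end{abstract}
\maketitle

\section{Introduction}

This article is concerned with systems of the form
\begin{equation}\label{eq}
du=(\Delta u+f(x,u))\,dt+g(x,u)\,dB,\qquad u(0)=\phi\in C(\TT;\RR^n),
\end{equation}
on the torus $\TT=(\RR/\mathbb Z)^d$. The numbers $d$ and $n$ are arbitrary, and $B$ is a Hilbert space valued fractional Brownian motion (fBm) with Hurst parameter $H\in(1/3,1/2]$. We ask when there is one null set outside which all initial conditions have global solutions, so that \eqref{eq} generates a random dynamical system \cite{Ar}. We also ask whether this system has an attractor.

Garrido-Atienza, Lu and Schmalfu{\ss} \cite{GLS,GLS2} built their pathwise theory with the first question in view. Their diffusion coefficient is bounded, has three bounded derivatives and improves spatial regularity, which rules out pointwise nonlinearities. Local solutions are now available in much greater generality, see \cite{DGT,GH,GHN}. Global results have remained tied to bounds on higher derivatives. Hesse and Neam\c tu treat bounded coefficients in \cite{HN1}. In \cite{HN2} they allow a coefficient $G$ of linear growth, provided that the derivatives of $G$ and the derivative of the product $DG\,G$ are bounded on a scale of function spaces. Random attractors for rough evolution equations are constructed in \cite{YLZ,BS}; the recent preprints \cite{P1,P2} study attractors for monotone and for singular equations.

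For scalar equations with much rougher noise, a priori bounds are proved in \cite{CFW,ES}, and Esquivel and Weber \cite{EW} obtain a flow for the Allen--Cahn equation with a bounded noise coefficient. Superlinear damping is used by Bonnefoi, Chandra, Moinat and Weber \cite{BCMW} for ordinary equations, and by Chevyrev and Gubinelli \cite{CG} for partial ones. These two articles allow unbounded $g$, under growth conditions on its higher derivatives.

Such conditions cannot simply be dropped from a deterministic theory, and they are present in the non-explosion criteria for rough differential equations \cite{Da,Lej,BC,LY}. A rough path estimate involves the expression $D^2g\,g\,g$, which may grow quadratically even when all derivatives of $g$ are bounded. Section \ref{s6} contains a Lipschitz equation which explodes for a suitable geometric rough path. Probabilistic estimates need less, but their null sets depend on the initial condition. This dependence can be a real obstruction even in the plane \cite{LS}, and in a function space Kolmogorov's continuity theorem is not available to remove it.

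We show that for fBm it is enough to control first derivatives. Write $\langle y\rangle=1+|y|$, and let $f$ and $g$ be smooth with
\begin{equation}\label{growth}
|f|+|D_xf|+\langle y\rangle|D_yf|\le L\langle y\rangle^{q},\qquad
|g|+|D_xg|+\langle y\rangle|D_yg|\le L\langle y\rangle^{\nu}.
\end{equation}
Then \eqref{eq} generates a random dynamical system in the Lipschitz case $q=\nu=1$. It also does so when $f$ is dissipative of order $q>1$ and
\[
\nu<1+(q-1)H .
\]
This is Theorem \ref{main}. In the second case the solutions obey a bound which does not depend on the initial condition, and there is a compact random attractor without any smallness assumption on the noise (Theorem \ref{attr}). The exponent $1+(q-1)H$ is the scaling exponent which appears in \cite{BCMW,CG}. We prove that above it solutions can explode (Theorem \ref{sharp}). To our knowledge, global existence for \eqref{eq} under these hypotheses was not known for $H<1/2$ even for one fixed initial condition.

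The proof has two parts. For a fixed initial condition we freeze the inner coefficient in the first Picard iterate and leave the outer one unexpanded. The conditional mean of the resulting error is estimated without derivatives of its integrand. Its fluctuation requires only half a derivative. The summation of these errors follows L\^e's stochastic sewing argument \cite{Le}, and approximations of this kind were used by Matsuda and Mayorcas \cite{MM} to prove uniqueness for elliptic ordinary equations.

The second part, the passage to all initial conditions, is the main new step. Seen from one point $x$, a solution is determined after a fixed number of time steps of length $\tau$, up to an error of order $\tau^{1+\eps}$, by a list of data whose entropy is a power of $|\log\tau|$. Each list defines an adapted function, to which the first part applies. Since $1+\eps>1$, the errors can be added up, and an estimate for all data on one scale implies the same estimate on a larger scale. The higher derivatives of $g$ only decide how small the scale is at which this induction starts. The argument is local in space, which is why $d$ is unrestricted. It is related in spirit to Davie's path-by-path method \cite{Da2} and to the determining modes of Foias and Prodi \cite{FP}.

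Our setting has limits. The noise is smooth in space, all components have the same diffusion constant, and the nonlocal coefficients of \cite{GLS} are not included. We do not treat $H\le1/3$, nor the borderline $\nu=1+(q-1)H$ with $q>1$.

Section \ref{s2} collects the tools, and Section \ref{s3} constructs local solutions. Section \ref{s4} proves the estimates that are uniform in the initial condition. Section \ref{s5} deduces global existence and the attractor, and Section \ref{s6} is devoted to sharpness and examples. The proof of a Gaussian estimate is left to the Appendix.

\section{Preliminaries}\label{s2}

We fix $H\in(1/3,1/2]$ and set
\[
\eps=\frac{3H-1}{10},\qquad \beta=H-\eps,\qquad\gamma=H-2\eps,\qquad\kappa=1+\eps .
\]
The following relations will be used without comment:
\[
0<\eps\le\tfrac1{20},\qquad \tfrac13<\gamma<\beta\le\tfrac12-\eps,\qquad 3\beta=1+7\eps,\qquad 2\gamma+\beta=1+5\eps .
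\]
The letters $c$ and $C$ stand for positive constants which depend only on $H,d,n$, the law of the noise and the numbers $L,q,\nu$. The norm of $L^p(\Omega)$ is written $|\cdot|_p$.

Because of a later rescaling we work on $\TT_\ell=(\RR/\ell\mathbb Z)^d$ with $\ell\ge1$. Constants never depend on $\ell$. Functions on $\TT_\ell$ are regarded as periodic functions on $\RR^d$. Let $E=C(\TT_\ell;\RR^n)$ with the supremum norm $\|\cdot\|$, let $\|\phi\|_{C^1}=\|\phi\|+\|\nabla\phi\|$, and define the local norms
\[
\|\phi\|_{x,\tau}=\sup_{x'\in\RR^d}e^{-|x'-x|/\sqrt\tau}|\phi(x')| .
\]
The heat semigroup $S_t$ does not increase $\|\phi\|$ or $\|\nabla\phi\|$. The form of its kernel gives
\begin{gather}
\|\nabla S_t\phi\|\le Ct^{-1/2}\|\phi\|,\qquad \|S_t\phi-\phi\|\le Ct^{1/2}\|\nabla\phi\|,\label{heat}\\
\|S_t\phi\|_{x,\tau}+t^{1/2}\|\nabla S_t\phi\|_{x,\tau}\le C\|\phi\|_{x,\tau}\qquad(0<t\le\tau).\label{heatw}
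\end{gather}
For $h\le\tau$ we have $\|\phi\|_{x',h}\le e^{|x'-x|/\sqrt\tau}\|\phi\|_{x,\tau}$. Consequently
\begin{equation}\label{local}
|\psi(x')|\le a\|\phi\|_{x',h}+b\ \text{ for all }x'\quad\Longrightarrow\quad\|\psi\|_{x,\tau}\le a\|\phi\|_{x,\tau}+b .
\end{equation}
In the local norms the range of $S_\tau$ has very small entropy.

\begin{lemma}\label{net}
Let $\tau\le1/2$ and $x\in\RR^d$, and let $\kK\subset E$ consist of functions bounded by $\tau^{-1}$. There is a subset $\kK'\subset\kK$ with $\log\#\kK'\le C|\log\tau|^{2d+1}$ such that every $\psi\in\kK$ satisfies $\|S_\tau\psi-S_\tau\psi'\|_{x,\tau}\le\tau^2$ for some $\psi'\in\kK'$.
\end{lemma}

\begin{proof}
Put $w(z)=S_\tau\psi(x+\sqrt\tau z)$ and $r_0=\log(2\tau^{-3})$. The region $|z|\ge r_0$ contributes at most $2\tau^{-1}e^{-r_0}=\tau^2$ to the norm of a difference. The $k$-th Hermite polynomial has Gaussian $L^2$ norm $\sqrt{k!}$, so the directional derivatives of $w$ of order $k$ are bounded by $\sqrt{k!}\,\tau^{-1}$. Take $k=\lceil e^3r_0^2\rceil$. On $|z|\le r_0$ the function $w$ differs from its Taylor polynomial of degree $k-1$ by at most
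\[
\tau^{-1}r_0^k/\sqrt{k!}\le\tau^{-1}e^{-k}\le\tau^2/4 .
\]
For the supremum norm on $|z|\le r_0$, these polynomials lie in a ball of radius $2\tau^{-1}$ in a space of dimension at most $nk^d$. This ball is covered by $(C\tau^{-3})^{nk^d}$ sets of diameter $\tau^2/2$. Choose one $\psi'$ for each set that contains one of the polynomials.
\end{proof}

We now describe the noise. Let $U$ be a separable Hilbert space with orthonormal basis $(e_i)$, and let
\[
B=\sum_i\sigma_iB^ie_i,\qquad\sigma_i\ge0,\quad\sum_i\sigma_i<\infty,
\]
where the $B^i$ are independent two-sided scalar fBm's. We write $B_{s,t}=B_t-B_s$. The law $\PP$ of $B$ on path space is invariant under the shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$.

When estimating probabilities we use the representation \cite{MvN}
\begin{equation}\label{mvn}
B^i_t=\int_\RR\big(k(t-r)-k(-r)\big)\,dW^i_r,\qquad k(t)=c_H\,t^{H-1/2}1_{\{t>0\}},
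\end{equation}
with independent Wiener processes $W^i$. Let $(\fF_t)$ be the completed filtration of their increments, and let $\EE_t=\EE[\,\cdot\,|\fF_t]$.

By a rough path we mean a geometric $\beta$-H\"older rough path $\bB=(B,\BB)$ over $U$, with the projective norm on $U\otimes U$, see \cite{FH}. Its homogeneous norm is $|||\bB|||=\|B\|_\beta+\|\BB\|_{2\beta}^{1/2}$. Consider the moving averages
\[
B^\varrho_t=\varrho^{-1}\int_t^{t+\varrho}B_r\,dr .
\]
For a finite-dimensional fBm, their canonical lifts converge in the rough path metric as $\varrho\to0$, on compact intervals and in every $L^p(\Omega)$ \cite[Chapter 15]{FV}. Since $\sum_{i,j}\sigma_i\sigma_j<\infty$, the same holds for $B$. Fix a sequence $\varrho_j\to0$ along which the convergence is almost sure, and let $\Omega_1$ be the set of paths for which it takes place. Averaging commutes with shifts. Hence $\Omega_1$ is shift invariant, and the lift of $\theta_t\omega$ is the shifted lift of $\omega$.

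The next lemma is proved in the Appendix. Its constants do not involve the derivatives of $F$.

\begin{lemma}\label{gauss}
Let $h=b-a\in(0,1]$ and $p\ge2$. Let $F:[a,b]\times U\to L(U,\RR^n)$ be an $\fF_a$-measurable random function which is smooth and has bounded derivatives, with bounds that may be random. Suppose that, for deterministic numbers $\eta$ and $\lambda$,
\[
|F|\le\min\{\eta,\lambda h^{\beta/2}\},\qquad|F(r,z)-F(r',z')|\le\lambda\big(|z-z'|+|r-r'|^\beta\big)^{1/2}.
\]
Then the rough integral $J=\int_a^bF(r,B_{a,r})\,d\bB_r$ satisfies
\[
|\EE_aJ|_p\le Cp\,\eta h^\beta,\qquad|J|_p\le Cp^2\lambda h^{3\beta/2}.
\]
\end{lemma}

Finally, for martingale differences $\zeta_j$ and $p\ge2$, the inequalities of Burkholder and Minkowski give
\begin{equation}\label{burk}
\Big|\sum_j\zeta_j\Big|_p\le Cp\Big(\sum_j|\zeta_j|_p^2\Big)^{1/2}.
\end{equation}

\section{Formulation of \eqref{eq} and local solutions}\label{s3}

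This section is deterministic. Let $\bB$ be a rough path on a compact interval. At first let $f:\TT_\ell\times\RR^n\to\RR^n$ and $g:\TT_\ell\times\RR^n\to L(U,\RR^n)$ be smooth with compact support, and put
\[
\Lambda=(1+\|f\|_{C^8}+\|g\|_{C^8})(1+|||\bB|||).
\]
For $\phi\in E$ we write $g(\phi)$ for the function $x\mapsto g(x,\phi(x))$, and similarly for other maps. We remove the noise by a flow transformation, as in \cite{CFO}.

Let $\Phi_{s,t}(x,y)$ solve $d\Phi=g(x,\Phi)\,d\bB$ with value $y$ at time $s$. The difference $\Phi_{s,t}-y$ solves a rough differential equation in each of the Banach spaces $C_b^k(\TT_\ell\times\RR^n)$. By the existence and continuity theorems for such equations \cite[Chapter 8]{FH}, it depends continuously on $(t,\bB)$ in these spaces. Moreover, if $\Lambda(t-s)^\beta\le c$, then
\begin{equation}\label{flow}
\begin{gathered}
\|\Phi_{s,t}-y\|_{C^3}\le C\Lambda(t-s)^\beta,\\
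\|\Phi_{s,t}-y-gB_{s,t}-(D_yg\,g)\BB_{s,t}\|\le C\Lambda^3(t-s)^{3\beta}.
\end{gathered}
\end{equation}
When $B$ is continuously differentiable, the chain rule shows that $u_t=\Phi_{s,t}(v_t)$ solves \eqref{eq} with $u_s=\phi$ precisely when
\begin{equation}\label{veq}
v_t=S_{t-s}\phi+\int_s^tS_{t-r}\Gamma_r(v_r,\nabla v_r)\,dr .
\end{equation}
Here, with $\Phi=\Phi_{s,r}(x,y)$,
\[
\Gamma_r(x,y,\xi)=(D_y\Phi)^{-1}\Big[f(x,\Phi)+\Delta_x\Phi+\sum_{j=1}^d\big(2D_y\partial_{x_j}\Phi\,\xi_j+D_y^2\Phi(\xi_j,\xi_j)\big)\Big].
\]
Equation \eqref{veq} makes sense for every rough path, and \eqref{flow} implies
\begin{equation}\label{Gam}
|\Gamma_r|+|D_y\Gamma_r|\le C\Lambda\big(1+(r-s)^\beta|\xi|^2\big),\qquad|D_\xi\Gamma_r|\le C\Lambda(r-s)^\beta(1+|\xi|).
\end{equation}
We shall estimate the nonlinear part of the solution,
\[
N_{s,t}(\phi)=u_t-S_{t-s}\phi .
\]

\begin{lemma}\label{loc}
There is $c>0$ with the following property. Let $K\ge1$, $t=s+\tau$, $\Lambda K^2\tau^\beta\le c$ and $\|\phi\|,\|\phi'\|\le K$. Then \eqref{veq} has a solution on $[s,t]$ such that $u_r=\Phi_{s,r}(v_r)\in E$ is continuous in $(r,\phi,\bB)$, and the following statements hold.

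(i) We have $\|u_r\|+(r-s)^{1/2}\|\nabla u_r\|\le CK$ and, for every $x$,
\[
\|N_{s,t}(\phi)-N_{s,t}(\phi')\|_{x,\tau}\le C\Lambda K^2\tau^\beta\|\phi-\phi'\|_{x,\tau}.
\]

(ii) If $\|\phi\|_{C^1}\le K=\tau^{-\eps}$, then
\[
\|N_{s,t}(\phi)\|_{C^1}\le C\Lambda\tau^{\beta-\eps},\qquad\|N_{s,t}(\phi)-g(\phi)B_{s,t}\|\le C\Lambda^2\tau^{2\beta}.
\]

(iii) The map $r\mapsto u_r$ is continuous with values in every $C^k$ for $r>s$, and for $r\ge s$ if $\phi$ is smooth. Uniformly in $s$ and for $\phi$ in a bounded subset of $C^2$,
\[
N_{s,t}(\phi)=\tau f(\phi)+g(\phi)B_{s,t}+(D_yg\,g)(\phi)\BB_{s,t}+O(\tau^{3\beta})\quad\text{in }E.
\]
\end{lemma}

\begin{proof}
We use the norm $\sup_r\big(\|v_r\|+(r-s)^{1/2}\|\nabla v_r\|\big)$. On a ball of radius $CK$, \eqref{Gam} gives $|\Gamma_r|\le C\Lambda K^2(r-s)^{\beta-1}$. It also gives, pointwise in $x$,
\[
|\Gamma_r(v,\nabla v)-\Gamma_r(v',\nabla v')|\le C\Lambda K^2(r-s)^{\beta-1}\big(|v-v'|+(r-s)^{1/2}|\nabla v-\nabla v'|\big).
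\]
By \eqref{heat}, both the norm and the Lipschitz constant of the integral in \eqref{veq} are at most $C\Lambda K^2\tau^\beta$. The contraction principle yields the solution, its continuous dependence on the data, and the first bound in (i).

By \eqref{heatw}, the Lipschitz estimate remains true when $\|\cdot\|$ is replaced by $\|\cdot\|_{x,\tau}$. So $v-v'$ is bounded in the corresponding norm by $C\|\phi-\phi'\|_{x,\tau}$, and the difference of the integrals by $C\Lambda K^2\tau^\beta\|\phi-\phi'\|_{x,\tau}$. The second bound in (i) now follows from \eqref{flow} and
\begin{equation}\label{split}
N_{s,t}(\phi)=\big(\Phi_{s,t}(v_t)-v_t\big)+\big(v_t-S_\tau\phi\big).
\end{equation}

Suppose that $\|\phi\|_{C^1}\le K$. On the closed subset where $\|\nabla v_r\|\le2K$ for all $r$, we have $|\Gamma_r|\le C\Lambda$. The integral in \eqref{veq} is then bounded by $C\Lambda\tau$ and its gradient by $C\Lambda\tau^{1/2}\le1$. This subset is therefore invariant and contains the solution. For $K=\tau^{-\eps}$ we obtain $\|v_t-\phi\|\le C\Lambda\tau^\beta$, and (ii) follows from \eqref{split} and \eqref{flow}.

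The function $\Gamma$ is smooth in $(x,y,\xi)$, with derivatives continuous in $r$. The usual parabolic bootstrap gives the regularity stated in (iii). If $\phi$ is bounded in $C^2$, then $v_r=\phi+O(\tau)$ and $\Gamma_r=f(\phi)+O(\tau^\beta)$. Hence $v_t-S_\tau\phi=\tau f(\phi)+O(\tau^{1+\beta})$. Now use \eqref{split}, \eqref{flow} and $1+\beta\ge3\beta$.
\end{proof}

\begin{definition}\label{def}
Let $f$ and $g$ be smooth, not necessarily with compact support. A function $u\in C([s,T];E)$ is a pathwise solution of \eqref{eq} if the following holds for every sequence of $C^1$ paths whose lifts converge to $\bB$. The classical solutions driven by these paths and started from $u_s$ eventually exist on $[s,T]$, and they converge uniformly to $u$.
\end{definition}

A pathwise solution is unique by definition. Lemma \ref{loc}(iii) shows that it has the local expansion familiar from rough path theory.

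If $f$ and $g$ vanish for $|y|\ge R_0$, the maximum principle for $|u|^2$ bounds classical solutions by $\max\{\|\phi\|,R_0\}$. Lemma \ref{loc} can then be iterated with a fixed step. It gives a global pathwise solution, which is continuous in $(\phi,\bB)$ and inherits the flow property of the classical solutions. In particular, for $s=t_0<\dots<t_j=t$,
\begin{equation}\label{duh}
N_{s,t}(u_s)=\sum_{i<j}S_{t-t_{i+1}}N_{t_i,t_{i+1}}(u_{t_i}).
\end{equation}

General smooth coefficients are multiplied by a cut-off function of $y$. As long as the resulting solution stays in the interior of the set where the cut-off equals one, so do its classical approximations, and it solves the original equation. There is thus a maximal pathwise solution. It is global unless $\|u_t\|$ becomes unbounded in finite time.

\section{Estimates that are uniform in the initial condition}\label{s4}

In this section $\bB$ is the lift of the fBm. The coefficients are smooth with compact support, and their $C^1$ norms in $(x,y)$ satisfy
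\begin{equation}\label{norm}
\|f\|_{C^1}\le L,\qquad\|g\|_{C^1}\le\delta L,\qquad0<\delta\le1 .
\end{equation}
No constant will depend on $\delta$, on the supports or on higher derivatives.

A \emph{scale} is a number $h=2^{-j}$ with $j\ge0$. It is called small if it lies below a constant $c$. An \emph{$h$-interval} is an interval $I=[ih,(i+1)h]\subset[0,2\ell^2]$ with $i$ an integer. We write $N_I$ and $B_I$ for the corresponding increments, and we put
\[
Q_I(\phi)=N_I(\phi)-hf(\phi)-g(\phi)B_I .
\]
A function $\phi$ is \emph{$h$-admissible} if it is smooth and $\|\phi\|_{C^1}\le h^{-\eps}$. We say that $\sP(h)$ holds if, for all $h$-intervals $I$, all $h$-admissible $\phi,\phi'$ and all $x$,
\begin{align}
|B_{a,b}|&\le h^\beta\qquad(a,b\in I),\label{P0}\\
\|N_I(\phi)\|_{C^1}&\le h^\eps,\label{P1}\\
\|Q_I(\phi)\|&\le\delta h^{2\gamma}+h^\kappa,\label{P2}\\
|N_I(\phi)(x)-N_I(\phi')(x)|&\le h^\eps\|\phi-\phi'\|_{x,h}+h^\kappa .\label{P3}
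\end{align}
By continuity it suffices to test countably many data, so $\sP(h)$ is an event. Together with \eqref{heat} it implies
\begin{equation}\label{crude}
\|N_I(\phi)-g(\phi)B_I\|\le Ch^{2\gamma},\qquad\|N_I(\phi)\|+\|S_h\phi-\phi\|\le Ch^\beta .
\end{equation}
Our aim is to prove $\sP(h)$ on all small scales. We first record what the finer scales give by mere addition.

\begin{lemma}\label{chain}
Let $T$ be a small scale, and assume $\sP(h)$ for all $h\le T/2$. Let $s\le t$ be dyadic rationals in $[0,2\ell^2]$ with $t-s\le T$. Let $u,u'$ start at time $s$ from $T$-admissible functions $\phi,\phi'$. Then
\begin{gather*}
\|N_{s,t}(\phi)\|_{C^1}\le CT^\eps,\qquad\|u_t\|_{C^1}\le(T/2)^{-\eps}-1,\qquad\|u_t-\phi\|\le CT^\beta,\\
\|u_t-u_t'\|_{x,T}\le C\big(\|\phi-\phi'\|_{x,T}+T^\kappa\big).
\end{gather*}
\end{lemma}

\begin{proof}
Split $[s,t]$ into $h$-intervals with $h\le T/2$, at most two for each $h$. Suppose that the solution is $T/2$-admissible at the first $j$ partition points. Then \eqref{duh} and \eqref{P1} bound its $C^1$ norm at the next one by
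\[
T^{-\eps}+2\sum_{h\le T/2}h^\eps\le T^{-\eps}+CT^\eps\le(T/2)^{-\eps}-1 .
\]
This proves the first two claims by induction. The third follows from \eqref{duh} and \eqref{crude}. Let $e$ be the maximum of $\|u-u'\|_{x,T}$ over the partition points. By \eqref{duh}, \eqref{heatw}, \eqref{local} and \eqref{P3},
\[
e\le C\|\phi-\phi'\|_{x,T}+CT^\eps e+CT^\kappa .
\]
For small $T$ the middle term can be absorbed.
\end{proof}

The next lemma improves \eqref{P2} and \eqref{P3} by a factor $\tau^\eps$, but only for data which are fixed in advance.

\begin{lemma}\label{fixed}
Let $\tau$ be a small scale, $I=[s,t]$ a $\tau$-interval and $x\in\RR^d$. Let $\phi,\phi'$ be $\fF_s$-measurable smooth functions, and put
\[
D_1=\delta\tau^{2\gamma}+\tau^\kappa,\qquad D_2=\tau^\eps\|\phi-\phi'\|_{x,\tau}+\tau^\kappa .
\]
Outside an event of probability at most $2\exp(-\tau^{-\eps/4})$ the following implication is true. If $\sP(h)$ holds for all $h\le\tau$ and $\phi,\phi'$ are $\tau$-admissible, then
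\[
|Q_I(\phi)(x)|\le\tau^\eps D_1,\qquad|N_I(\phi)(x)-N_I(\phi')(x)|\le\tau^\eps D_2 .
\]
\end{lemma}

\begin{proof}
Let $u$ be the solution with $u_s=\phi$. It is adapted and smooth in space. Objects built from $\phi'$ carry a prime.

\emph{Step 1: an expansion.} For $s\le a\le r\le b\le t$ and $z\in U$ define
\begin{align*}
\Psi_a(r,z)&=S_{t-r}\big[g\big(S_{r-a}u_a+g(u_a)z\big)\big](x),\\
A_{a,b}&=\int_a^b\Psi_a(r,B_{a,r})\,d\bB_r+(b-a)S_{t-a}f(u_a)(x).
\end{align*}
The function $\Psi_a$ is smooth. The local expansion of the rough integral gives
\[
A_{a,b}=S_{t-a}\big[(b-a)f(u_a)+g(u_a)B_{a,b}+(D_yg\,g)(u_a)\BB_{a,b}\big](x)+O\big((b-a)^{3\beta}\big),
\]
with a random constant which is uniform in $a$ and $b$. By Lemma \ref{loc}(iii), $S_{t-b}N_{a,b}(u_a)(x)$ has the same expansion. Since $3\beta>1$, \eqref{duh} shows that the sums of $A$ over the dyadic partitions of $I$ converge to $N_I(\phi)(x)$.

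For a dyadic rational $b\in[s,t)$, let $h=h(b)$ be the largest scale not exceeding $\tau$ of which $b$ is a multiple. If $b\ne s$, put $a=b-h$ and
\[
F_b(r,z)=\Psi_b(r,z)-\Psi_a(r,B_{a,b}+z),\qquad e_b=hS_{t-b}\big[f(u_b)-S_hf(u_a)\big](x).
\]
Then
\[
A_{a,b}+A_{b,b+h}-A_{a,b+h}=\int_b^{b+h}F_b(r,B_{b,r})\,d\bB_r+e_b .
\]
Put also $F_s=\Psi_s-g(\phi)(x)$ and $e_s=\tau\big(S_\tau f(\phi)-f(\phi)\big)(x)$. Telescoping over the dyadic partitions, we obtain
\begin{equation}\label{series}
Q_I(\phi)(x)=\sum_{h\le\tau}\ \sum_{b:\,h(b)=h}\Big(\int_b^{b+h}F_b(r,B_{b,r})\,d\bB_r+e_b\Big).
\end{equation}
The inner sum has at most $\tau/h$ terms, and $F_b$ is $\fF_b$-measurable.

\emph{Step 2: bounds for the integrands.} In this step we assume the premise of the implication. Let $r,r'\in[b,b+h]$ and $|z|,|z'|\le2h^\beta$, and write $\mathsf d=|z-z'|+|r-r'|^\beta$.

By Lemma \ref{chain} with $T=\tau$, the solutions are $\tau/2$-admissible at all dyadic times in $I$. So \eqref{crude} gives $\|u_b-u_a\|\le Ch^\beta$, and with \eqref{heat} we get $|e_b|\le Ch^{1+\beta}$. For $b\ne s$, the arguments of $g$ in the two terms of $F_b$ differ by
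\[
S_{r-b}\big[N_{a,b}(u_a)-g(u_a)B_{a,b}\big]+(S_{r-b}-\mathrm{id})g(u_a)B_{a,b}+\big(g(u_b)-g(u_a)\big)z .
\]
The first summand is at most $Ch^{2\gamma}$, and the others are at most $Ch^{2\beta}$. Using \eqref{heat} for $F_s$, we find
\begin{equation}\label{F1}
|F_b|\le C\delta h^{2\gamma}\quad(b\ne s),\qquad|F_b|\le C\delta h^\beta\quad(\text{all }b).
\end{equation}
The functions $\Psi$ are $C\delta$-Lipschitz in $z$. By \eqref{heat}, their increments in $r$ are at most $C\delta\tau^{-\eps}|r-r'|^{1/2}\le C\delta|r-r'|^\beta$. Together with \eqref{heatw} and the last bound of Lemma \ref{chain}, this gives
\begin{equation}\label{F2}
|F_b(r,z)-F_b(r',z')|\le C\delta\,\mathsf d,\qquad|F_b-F_b'|\le C\tau^{-\eps}D_2 .
\end{equation}

Let $G_b$ denote either $F_b/D_1$ or $(F_b-F_b')/D_2$, and put $\Theta=\tau^{\beta/2-2\gamma}=\tau^{2\eps-3\beta/2}$. We claim that in both cases
\begin{equation}\label{G}
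\begin{gathered}
|G_b|\le C\Theta h^{\beta/2},\qquad|G_b(r,z)-G_b(r',z')|\le C\Theta\,\mathsf d^{1/2},\\
|G_b|\le C\tau^{-\kappa}h^{2\gamma}\quad(b\ne s).
\end{gathered}
\end{equation}
The last bound follows from \eqref{F1} and $D_1,D_2\ge\tau^\kappa$.

In the first case, the size of $G_b$ is at most $C\tau^{-2\gamma}h^\beta$ and its increment is at most $C\tau^{-2\gamma}\min\{h^\beta,\mathsf d\}$. In the second case they are at most $C\min\{\tau^{-\eps},h^\beta/D_2\}$ and $C\min\{\tau^{-\eps},\mathsf d/D_2\}$. Bound each minimum by the geometric mean. Since $h\le\tau$ and $(\tau^{-\eps}/D_2)^{1/2}\le\tau^{-1/2-\eps}\le\Theta$, this proves \eqref{G}.

\emph{Step 3: summation.} We no longer assume the premise. Let $\pi:U\to U$ be smooth with bounded derivatives, with $|\pi|\le2$, and equal to the identity on $|z|\le3/2$. If $G_b$ satisfies \eqref{G}, with the constants found in Step 2, set
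\[
\tilde G_b(r,z)=G_b\big(r,h^\beta\pi(h^{-\beta}z)\big).
\]
Otherwise set $\tilde G_b=0$. This function is $\fF_b$-measurable. Lemma \ref{gauss}, applied to $J_b=\int_b^{b+h}\tilde G_b(r,B_{b,r})\,d\bB_r$, gives
\[
|J_b|_p\le Cp^2\tau^{2\eps}(h/\tau)^{3\beta/2},\qquad|\EE_bJ_b|_p\le Cp\,\tau^{-\kappa}h^{1+5\eps}\quad(b\ne s).
\]
For fixed $h$ the variables $J_b-\EE_bJ_b$ are martingale differences. By \eqref{burk}, the variable $\Sigma=\sum_h|\sum_{h(b)=h}J_b|$ satisfies
\[
|\Sigma|_p\le Cp^2\tau^{2\eps}+C\sum_{h\le\tau/2}\Big(p^3\tau^{2\eps}(h/\tau)^{7\eps/2}+p\,\tau^{-\eps}h^{5\eps}\Big)\le Cp^3\tau^{2\eps}.
\]
With $p=\tau^{-\eps/4}$, Markov's inequality gives $\PP(\Sigma>\tau^\eps/2)\le(C\tau^{\eps/4})^p\le e^{-p}$. We discard this event for both choices of $G$.

Under the premise, \eqref{G} and \eqref{P0} hold, so replacing $G_b$ by $\tilde G_b$ changes none of the integrals. The terms $e_b$ add up to at most $C\tau^{1+\beta}\le C\tau^{2\eps}\tau^\kappa$, and so do the terms $e_b'$. Finally, $(N_I-Q_I)(\phi)(x)$ and $(N_I-Q_I)(\phi')(x)$ differ by at most $C\tau^\beta\|\phi-\phi'\|_{x,\tau}\le C\tau^{2\eps}D_2$. Both assertions now follow from \eqref{series}.
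\end{proof}

\begin{theorem}\label{unif}
Assume \eqref{norm}. For every scale $\tau_0$,
\[
\PP\big(\sP(h)\text{ holds for all }h\le\tau_0\big)\ge1-C\ell^{d+2}\exp(-\tau_0^{-c}).
\]
\end{theorem}

\begin{proof}
We may assume that $\tau_0$ is small. Fix an integer $k_0$ with $(k_0-1)\eps\ge\kappa$.

\emph{Step 1: the exceptional event.} For a scale $\tau\le\tau_0$, let $X_\tau\subset\TT_\ell$ be a $\tau^2$-dense set with at most $C\ell^d\tau^{-2d}$ points. For $x\in X_\tau$, let $\kK_{x,\tau}$ be given by Lemma \ref{net}, applied to the set of smooth $\psi$ with $\|\psi\|_{C^1}\le\tau^{-\eps}-1$. Write $I_j=[j\tau,(j+1)\tau]$.

Let $k\ge k_0$. A \emph{test function} for $(x,k)$ is a function $w_k$ obtained from a recursion
\begin{equation}\label{test}
w_{k-k_0}=0,\qquad w_{j+1}=S_\tau\psi_j+N_{I_j}(w_j)\quad(k-k_0\le j<k),
\end{equation}
with deterministic $\psi_j\in\kK_{x,\tau}$. It is smooth and $\fF_{k\tau}$-measurable.

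We discard the event of Lemma \ref{fixed} for every $\tau\le\tau_0$, every $\tau$-interval $I_k$ with $k\ge k_0$, every $x\in X_\tau$ and every pair of test functions for $(x,k)$. The total probability is at most
\[
C\ell^{d+2}\sum_{\tau\le\tau_0}\tau^{-2d-1}\exp\big(C|\log\tau|^{2d+1}-\tau^{-\eps/4}\big)\le C\ell^{d+2}\exp(-\tau_0^{-c}).
\]
We also discard the event that \eqref{P0} fails for some $h\le\tau_0$. Its probability obeys the same bound, by Fernique's theorem for the $(\beta+\eps/2)$-H\"older norm of $B$ on unit intervals. Fix a path in $\Omega_1$ outside these events. The rest of the proof is deterministic.

\emph{Step 2: very small scales.} The number $\Lambda$ is finite, though we have no control of it. Lemma \ref{loc} with $K=h^{-\eps}$ gives $\sP(h)$ for all $h$ below some positive number which depends on $\Lambda$ and $\delta$. Indeed, $\beta-2\eps>\eps$ and $2\gamma<2\beta<1$.

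It therefore suffices to prove $\sP(T)$ for a scale $T\le\tau_0$, assuming $\sP(h)$ for all $h\le T/2$. Let $I=[s,t]$ be a $T$-interval, and let $u,u'$ start at time $s$ from $T$-admissible functions $\phi,\phi'$. Put $\tau=T/M$, where $M>k_0$ is a power of two to be chosen. The constants $C$ below do not depend on $M$. We abbreviate $u_{k\tau}$ to $u_k$. Of the $M$ intervals $I_k\subset I$, we call the first $k_0$ \emph{early} and the others \emph{late}.

\emph{Step 3: better estimates on late intervals.} Let $I_k$ be late and $x\in X_\tau$. By Lemma \ref{chain}, $\|u_j\|_{C^1}\le\tau^{-\eps}-1$ for $k-k_0\le j\le k$. So we can choose $\psi_j\in\kK_{x,\tau}$ with $\|S_\tau u_j-S_\tau\psi_j\|_{x,\tau}\le\tau^2$. This choice may depend on the whole path, because Step 1 covers all choices.

Define $w_j$ by \eqref{test}. By \eqref{P1} and induction, each $w_j$ is $\tau$-admissible. Since $u_{j+1}=S_\tau u_j+N_{I_j}(u_j)$, \eqref{P3} and \eqref{local} give
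\[
\|u_{j+1}-w_{j+1}\|_{x,\tau}\le\tau^\eps\|u_j-w_j\|_{x,\tau}+2\tau^\kappa .
\]
The initial distance is at most $\tau^{-\eps}$. By the choice of $k_0$,
\[
\|u_k-w_k\|_{x,\tau}\le C\tau^\kappa .
\]
By \eqref{P3} again, replacing $u_k$ by $w_k$ changes the values of $N_{I_k}$ and $Q_{I_k}$ at $x$ by at most $C\tau^\kappa$.

In the same way we approximate $u_k'$ by a test function $w_k'$. Lemma \ref{fixed}, applied to the pair $w_k,w_k'$, now yields
\begin{equation}\label{late}
\begin{aligned}
|Q_{I_k}(u_k)(x)|&\le C\big(\delta\tau^{2\gamma+\eps}+\tau^\kappa\big),\\
|N_{I_k}(u_k)(x)-N_{I_k}(u_k')(x)|&\le C\big(\tau^{2\eps}\|u_k-u_k'\|_{x,\tau}+\tau^\kappa\big).
\end{aligned}
\end{equation}
By \eqref{P0} and \eqref{P1}, the functions on the left have gradients bounded by $C$. Moving $x$ by $\tau^2$ changes the local norm by a bounded factor. Hence \eqref{late} holds for every $x$.

\emph{Step 4: proof of \eqref{P3} and \eqref{P2}.} In \eqref{duh} we use $\sP(\tau)$ on the early intervals and \eqref{late} on the late ones. With \eqref{heatw}, \eqref{local} and Lemma \ref{chain} we obtain
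\begin{align*}
|N_I(\phi)(x)-N_I(\phi')(x)|&\le C(k_0\tau^\eps+M\tau^{2\eps})\max_k\|u_k-u_k'\|_{x,T}+CM\tau^\kappa\\
&\le C(M^{-\eps}+MT^\eps)\big(T^\eps\|\phi-\phi'\|_{x,T}+T^\kappa\big).
\end{align*}
Here we used $M\tau^\kappa=M^{-\eps}T^\kappa$, and this is where $\kappa>1$ is needed.

Next, writing $S^k=S_{t-(k+1)\tau}$, we have
\[
Q_I(\phi)=\sum_k\Big(S^kQ_{I_k}(u_k)+\tau\big[S^kf(u_k)-f(\phi)\big]+\big[S^kg(u_k)-g(\phi)\big]B_{I_k}\Big).
\]
By Lemma \ref{chain} and \eqref{heat}, the two square brackets are bounded by $CT^\beta$ and $C\delta T^\beta$. Therefore
\begin{align*}
\|Q_I(\phi)\|&\le k_0\delta\tau^{2\gamma}+CM\big(\delta\tau^{2\gamma+\eps}+\tau^\kappa\big)+CT^{1+\beta}+CM\delta T^{2\beta}\\
&\le C(M^{-\eps}+MT^\eps)\big(\delta T^{2\gamma}+T^\kappa\big).
\end{align*}
Choose first $M$ large and then the upper bound for $\tau_0$ small, so that $C(M^{-\eps}+M\tau_0^\eps)\le1$. Then \eqref{P3} and \eqref{P2} hold on the scale $T$.

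\emph{Step 5: proof of \eqref{P1}.} By \eqref{duh} and the continuity of $u$,
\[
N_I(\phi)=\sum_{h\le T/2}S_hN_{t-2h,t-h}(u_{t-2h}).
\]
Split each term according to the first bound in \eqref{crude}. By \eqref{heat}, its $C^1$ norm is at most $Ch^{\beta-\eps}+Ch^{2\gamma-1/2}\le Ch^{2\eps}$. Thus $\|N_I(\phi)\|_{C^1}\le CT^{2\eps}\le T^\eps$, which completes the induction.
\end{proof}

\section{Global existence and random attractors}\label{s5}

We return to \eqref{eq} on the unit torus, with the noise of Section \ref{s2}. We impose the following Hypothesis {\bf H}.
\begin{enumerate}
\item The maps $f:\TT\times\RR^n\to\RR^n$ and $g:\TT\times\RR^n\to L(U,\RR^n)$ are smooth and satisfy \eqref{growth}, with $L,q,\nu\ge1$.
\item One of the following holds:
\begin{itemize}
\item[(a)] $q=\nu=1$;
\item[(b)] $q>1$, $\nu<1+(q-1)H$, and $y\cdot f(x,y)\le L-L^{-1}|y|^{q+1}$.
\end{itemize}
\end{enumerate}

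To study solutions of size $R=2^k$, $k\ge1$, we rescale. Put $\ell=R^{(q-1)/2}$ and
\[
\tilde u_t(x)=R^{-1}u_{t/\ell^2}(x/\ell),\qquad\tilde B_t=\ell^{2H}B_{t/\ell^2}.
\]
The process $\tilde B$ has the same law as $B$. Let $\chi$ be smooth, equal to one on $|y|\le3$ and supported in $|y|\le4$. As long as $\|\tilde u\|<3$, the function $\tilde u$ solves \eqref{eq} on $\TT_\ell$, with noise $\tilde B$ and coefficients
\[
f_R(x,y)=\chi(y)R^{-q}f(x/\ell,Ry),\qquad g_R(x,y)=\chi(y)R^{-1-(q-1)H}g(x/\ell,Ry).
\]
By \eqref{growth} these satisfy \eqref{norm}, with a constant independent of $R$ in place of $L$ and with
\[
\delta=R^{\nu-1-(q-1)H}.
\]

Let $\tau_R$ be the largest scale not exceeding $k^{-1/2}$ in case (a), and not exceeding $\delta$ in case (b). Call $R$ \emph{good} if the rescaled problem satisfies $\sP(h)$ for all $h\le\tau_R$. Let $R_*(\omega)$ be the smallest power of two, above a large deterministic constant, such that all $R\ge R_*$ are good. Summing the bounds of Theorem \ref{unif} gives
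\begin{equation}\label{tail}
\PP(R_*>R)\le
\begin{cases}
C\exp(-(\log R)^c)&\text{in case (a)},\\
C\exp(-R^c)&\text{in case (b)}.
\end{cases}
\end{equation}

\begin{lemma}\label{step}
Assume {\bf H}. Let $R\ge R_*$ be a power of two, let $s\in[0,1]$, and let $u_s$ be smooth.

In case (a), if $\|u_s\|_{C^1}\le R$, then the solution exists on $[s,s+\tau_R]$ and satisfies $\|u_t\|_{C^1}\le2R$ there.

In case (b), there are constants $A_0$ and $T_0$ for which
\[
\rho(\phi)=\max\big\{\|\phi\|,(\|\nabla\phi\|/A_0)^{2/(q+1)}\big\}
\]
has the following property. If $\rho(u_s)\le R$, then the solution exists up to $t=s+T_0R^{1-q}$, it satisfies $\rho(u)\le2R$ on $[s,t]$, and $\rho(u_t)\le R/2$.
\end{lemma}

\begin{proof}
It suffices to prove the corresponding bounds for the global solution $\tilde u$ with coefficients $f_R,g_R$, because they keep it in $|y|\le2$. Put $\tau=\tau_R$. By Lemma \ref{chain} and continuity in time,
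\begin{equation}\label{short}
\|N_{a,b}(\tilde u_a)\|_{C^1}\le C\tau^\eps\le\tfrac14\qquad\text{if }0\le b-a\le\tau\text{ and }\|\tilde u_a\|_{C^1}<\tau^{-\eps},
\end{equation}
for all real $a,b\le2\ell^2$ from the initial time onwards. This proves the claim in case (a), where $\ell=1$.

In case (b) the rescaling divides $\rho$ by $R$. So initially $\|\tilde u\|\le1$ and $\|\nabla\tilde u\|\le A_0$. Let $v_0,v_1,\dots$ be the values of $\tilde u$ at the consecutive multiples of $\tau$ after the initial time. By \eqref{short}, $\|v_0\|\le5/4$ and $\|\nabla v_0\|\le A_0+1$.

Since $\delta\le2\tau$, \eqref{P0} and \eqref{P2} give $\|N_I(\phi)-\tau f_R(\phi)\|\le C\tau^\kappa$ for $\tau$-intervals $I$ and $\tau$-admissible $\phi$. As long as $v_j$ is $\tau$-admissible, it follows with \eqref{heat} that
\[
\big\|v_{j+1}-S_\tau\big(v_j+\tau f_R(v_j)\big)\big\|\le C\tau^\kappa .
\]
For $1/8\le|y|\le2$ we have $y\cdot f_R\le LR^{-q-1}-L^{-1}|y|^{q+1}\le-c$, and hence $|y+\tau f_R|\le|y|-c\tau$. Therefore
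\[
\|v_{j+1}\|\le\max\{\|v_j\|-c\tau,\,1/4\}.
\]

To bound the gradient we use \eqref{duh} over a time of at most one. The last term is estimated by \eqref{P1}. For the others we use $\|N_I\|\le C\tau$ and \eqref{heat}. This gives
\[
\|\nabla(v_j-S_{(j-i)\tau}v_i)\|\le C\qquad\text{for }0\le(j-i)\tau\le1 .
\]
So there is a constant $C_1$, independent of $A_0$, with $\|\nabla v_j\|\le A_0+C_1$ for $j\tau\le1$ and $\|\nabla v_j\|\le C_1$ for $j\tau\ge1$. For large $R$ these bounds show by induction that admissibility persists.

Take $A_0=2^{(q+1)/2}(C_1+1)$, and use \eqref{short} between grid points. Then $\rho(\tilde u)\le2$ throughout, and $\rho(\tilde u)\le1/2$ after a constant time $T_0$. All times involved lie in $[0,2\ell^2]$ when $R$ is large.
\end{proof}

\begin{theorem}\label{main}
Assume {\bf H}. There is a measurable shift invariant set $\Omega_0$ of full measure on which \eqref{eq} has a unique global pathwise solution, for every initial time and every $\phi\in E=C(\TT;\RR^n)$. The solution map $\varphi:[0,\infty)\times\Omega_0\times E\to E$ is measurable and is continuous in $(t,\phi)$. It satisfies
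\[
\varphi(t+s,\omega,\phi)=\varphi\big(t,\theta_s\omega,\varphi(s,\omega,\phi)\big)\qquad\text{for all }s,t\ge0,\ \omega\in\Omega_0,\ \phi\in E .
\]
For $t>0$ the map $\varphi(t,\omega,\cdot)$ is Lipschitz on bounded sets and takes them to relatively compact sets.

Moreover, with $R_*$ as in \eqref{tail}, the following bounds hold almost surely for all $0\le s<t\le1$. In case (a), for all smooth $u_s$,
\begin{equation}\label{bounda}
\|u_t\|_{C^1}\le Ke^{C\sqrt{\log K}},\qquad K=R_*+\|u_s\|_{C^1}.
\end{equation}
In case (b), for all $u_s\in E$,
\begin{equation}\label{boundb}
\|u_t\|+\|\nabla u_t\|^{2/(q+1)}\le C\big(R_*+(t-s)^{-1/(q-1)}\big).
\end{equation}
\end{theorem}

\begin{proof}
In case (a), choose $k$ with $K\le2^k<2K$, and apply Lemma \ref{step} successively with $R=2^k,2^{k+1},\dots$. The first $j$ steps cover a time of at least $j/(2\sqrt{k+j})$. This exceeds one for $j=\lceil6\sqrt k\rceil$. So the solution exists up to time one and satisfies \eqref{bounda}.

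In case (b), let $u_s$ be smooth and let $R\ge R_*$ be a power of two. Whatever the value of $\rho(u_s)$, Lemma \ref{step} brings it below $R$ within a time
\[
T_0\sum_{j\ge1}(2^jR)^{1-q}\le CR^{1-q},
\]
unless time one is reached first. Repeated use of the lemma at level $R$ then keeps it below $2R$. Taking $R$ comparable to the right-hand side of \eqref{boundb} proves that bound for smooth data.

Now let the data range over a bounded subset of $E$. By Lemma \ref{loc}, applied to truncated coefficients, the solutions exist and stay bounded for a common positive time. They become smooth immediately, and at the end of this time they are bounded in $C^1$. Hence they all exist up to time one and are uniformly bounded. Starting at $s'>s$ and letting $s'\downarrow s$ extends \eqref{boundb} to all data.

Let $\Omega_0$ be the set of $\omega\in\Omega_1$ such that, for every $m$, the solutions which start in $[-m,m]$ from $\|\phi\|\le m$ exist and are uniformly bounded up to time $m$. In case (b) we also require that, for all $s<t$, the solution map from time $s$ to time $t$ has bounded range. By Lemma \ref{loc} and continuity, it is enough to check these conditions for rational times and a countable dense set of data. So $\Omega_0$ is measurable. It is clearly shift invariant. It has full measure by the preceding paragraphs, applied to $\theta_j\omega$ for $j\in\mathbb Z$.

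The cocycle identity follows from the flow property, since the lift commutes with shifts. Measurability follows from the continuous dependence on $\bB$. The remaining assertions follow from Lemma \ref{loc}(i), on taking the supremum over $x$, and from the Arzel\`a--Ascoli theorem.
\end{proof}

With \eqref{boundb} at hand, the attractor is obtained as in \cite{CF}. Its dimension is bounded by a squeezing argument in the spirit of \cite{De}.

\begin{theorem}\label{attr}
Assume {\bf H}, case (b). There is a nonempty compact random set $\aA(\omega)\subset E$ such that, for all $\omega\in\Omega_0$,
\[
\varphi(t,\omega,\aA(\omega))=\aA(\theta_t\omega)\quad(t\ge0),\qquad
\lim_{t\to\infty}\sup_{\phi\in E}\operatorname{dist}\big(\varphi(t,\theta_{-t}\omega,\phi),\aA(\omega)\big)=0 .
\]
The variable $\sup_{\phi\in\aA}\|\phi\|_{C^1}$ has moments of all orders. If in addition the derivatives of $f$ and $g$ up to order eight grow at most polynomially in $y$, then $\aA(\omega)$ has finite upper box-counting dimension almost surely.
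\end{theorem}

\begin{proof}
Let $\aA_t(\omega)$ be the closure of $\varphi(t,\theta_{-t}\omega,E)$. For $t>0$ these sets are compact, and they decrease in $t$. They satisfy $\varphi(r,\omega,\aA_t(\omega))=\aA_{t+r}(\theta_r\omega)$. Their intersection $\aA(\omega)$ is therefore nonempty, compact, invariant and attracting. It is measurable because $E$ is separable. The moment bound follows from \eqref{boundb} and \eqref{tail}.

By \eqref{boundb} and invariance, the sets $\aA(\theta_t\omega)$, $0\le t\le1$, lie in the ball of radius
\[
K(\omega)=C\big(R_*(\omega)+R_*(\theta_{-1/2}\omega)\big).
\]
Truncate $f$ and $g$ between $|y|=K+1$ and $|y|=K+2$. Under the additional hypothesis, the corresponding number $\Lambda(\omega)$ for the interval $[0,1]$ has all moments. By Lemma \ref{loc}(i) there is then an integer $m(\omega)\ge1$, with all moments, such that on this ball $N_{s,s+1/m}$ is $1/4$-Lipschitz whenever $[s,s+1/m]\subset[0,1]$.

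The image of the unit ball under $S_{1/m}$ consists of functions bounded by one with Lipschitz constant $C\sqrt m$. Rounding their values on a grid of mesh $c/\sqrt m$, we cover it by $\exp(Cm^{d/2})$ sets of diameter $1/4$. One time step therefore maps a subset of the attractor of diameter $r$ onto a union of $\exp(Cm^{d/2})$ sets of diameter at most $r/2$.

Starting at time $-J$, we cover $\aA(\omega)$ by
\[
\exp\Big(C\sum_{j=1}^Jm(\theta_{-j}\omega)^{1+d/2}\Big)
\]
sets of diameter at most $2^{1-J}K(\theta_{-J}\omega)$. Almost surely the sum is $O(J)$ by Birkhoff's theorem, and $\log K(\theta_{-J}\omega)=o(J)$ by the Borel--Cantelli lemma. Hence the dimension is finite.
\end{proof}

\section{Sharpness of the growth condition. Examples}\label{s6}

\begin{theorem}\label{sharp}
Let $n=1$, $U=\RR$, $B=B^1$, $q\ge1$ and $\nu>1+(q-1)H$. Let $f$ and $g$ be smooth and independent of $x$, with $f(y)=-y^q$ and $g(y)=y^\nu$ for $y\ge1$. Then, with positive probability, some solution of \eqref{eq} explodes in finite time.
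\end{theorem}

\begin{proof}
We look for a spatially constant solution $y_t>1$. The substitution $z=y^{1-\nu}/(\nu-1)$ gives
\[
dz=c_0z^{-\alpha}\,dt-dB,\qquad\alpha=\frac{q-\nu}{\nu-1}<\frac1H-1,
\]
with $c_0>0$. Positive solutions of this equation depend continuously on $B$, so they correspond to pathwise solutions. Choose $H'>H$ with $H'(1+\alpha_+)<1$, where $\alpha_+=\max\{\alpha,0\}$.

Let $T$ be the point where $B$ attains its maximum over $[0,1]$. It is almost surely unique \cite[Lemma 2.6]{KP}, and $\PP(T>0)\ge1/2$. We claim that, almost surely on $\{T>0\}$,
\begin{equation}\label{cusp}
B_{t,T}\ge(T-t)^{H'}\qquad\text{for all }t<T\text{ close to }T.
\end{equation}

Let $h$ be a scale and $5\le i<1/h$. Put $I_i=[ih,(i+1)h]$ and $I_i'=[(i-4)h,(i-1)h]$. Fix a smooth function $\psi$, supported in $(-5,0)$ and equal to one on $[-4,-1]$. By self-similarity and stationarity of increments, the Cameron--Martin norm of $\psi_i=h^H\psi(\cdot/h-i)$ does not depend on $h$ or $i$. Hence $B=\hat B+\zeta\psi_i$, where $\zeta$ is Gaussian with a fixed variance and is independent of $\hat B$.

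Let $\mathcal E_i$ be the event that the maximum of $B$ over $[0,1]\setminus((i-5)h,ih)$ is attained in $I_i$. It depends only on $\hat B$, and so does $\max_{I_i}B$. On the other hand, $\max_{I_i'}B=\max_{I_i'}\hat B+h^H\zeta$. Conditioning on $\hat B$ gives
\[
\PP\Big(\mathcal E_i,\ \big|\max_{I_i}B-\max_{I_i'}B\big|\le(4h)^{H'}\Big)\le Ch^{H'-H}\,\PP(\mathcal E_i).
\]
On $\mathcal E_i$ we have $T\in[(i-5)h,(i+1)h]$, so $\sum_i\PP(\mathcal E_i)\le7$. By the Borel--Cantelli lemma, none of the events on the left occurs for small $h$. If $T\in I_i$ and $2h\le T-t\le4h$, then $\mathcal E_i$ holds and $t\in I_i'$. This proves \eqref{cusp}.

For $s<T$, consider the convex set of continuous functions $z$ on $[s,T]$ with $B_{t,T}/2\le z_t\le B_{t,T}$, and on it the map
\[
z\longmapsto\Big(B_{t,T}-c_0\int_t^Tz_r^{-\alpha}\,dr\Big)_{t\in[s,T]} .
\]
By \eqref{cusp}, the integral is at most $C(T-t)^{1-H'\alpha_+}\le B_{t,T}/2$ if $s$ is close to $T$. So the map preserves the set. It is continuous and compact, since the integrands have a common integrable bound. Schauder's theorem gives a solution with $z>0$ on $[s,T)$ and $z_T=0$. For $s$ close to $T$ the corresponding $y$ exceeds one, and it explodes at $T$. We may take $s$ rational, so by stationarity explosion has positive probability for the initial time zero as well.
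\end{proof}

\subsection{Examples}

Let $U$ be a Hilbert space of real functions on $\TT$ which is continuously embedded in every $C^k$, and put $g(x,y)z=G(y)z(x)$. Then \eqref{eq} includes the vector Allen--Cahn system
\[
du=(\Delta u+u-|u|^2u)\,dt+G(u)\,dB(t,x).
\]
Here $q=3$. The system has a random attractor for every smooth $G$ with $|DG(y)|\le L\langle y\rangle^a$ and $a<2H$, in every dimension and for every $L$. The attractor has finite dimension if the derivatives of $G$ grow polynomially.

The second example shows that Theorem \ref{main} depends on the law of the noise, and not only on its regularity. It is in the spirit of \cite[Section 6]{Da}. Let $n=2$, $U=\RR^2$ and $f=0$, and let the columns of $g$ be
\[
g_1(y)=(0,y_1),\qquad g_2(y)=(\cos y_2,0).
\]
All derivatives of $g$ are bounded, so case (a) applies, although $Dg_2\,g_1$ has an unbounded derivative. We construct a rough path for which a spatially constant solution explodes.

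Start from $y=(R,0)$. Move the second coordinate of the driver in turn by $1/R$, $-1/R$, $1/R$ and $-1/R$. After each of these moves, move its first coordinate so that $y_2$ becomes $\pi$, $2\pi$, $\pi$ and $0$ respectively. The solution ends at $(R+4/R,0)$. This piece of the driver is close to a figure eight. Its length is $O(R^{-1})$, its increment is $O(R^{-3})$ and its signed area is $O(R^{-4})$.

Repeat the construction, so that $R_k\asymp k^{1/2}$ at the $k$-th stage. Run the $k$-th piece at constant speed in the time $k^{-1/(2\beta')}$, where $\beta<\beta'<1/2$. These times are summable. The length of each piece is at most a constant times its duration to the power $\beta'$. Over any number of complete pieces, increment and area are at most a constant times the duration. The paths stopped after finitely many pieces are therefore bounded as $\beta'$-H\"older rough paths, and by interpolation they converge as $\beta$-H\"older rough paths. For the limit, $y_1$ tends to infinity in finite time.

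\section{Appendix: Proof of Lemma \ref{gauss}}

We may multiply $F$ by the indicator of the $\fF_a$-measurable event $\{\|F\|_{C^3}\le j\}$ and let $j\to\infty$ at the end. So we assume that $\|F\|_{C^3}$ has a deterministic bound, which will be used only to justify limits.

\emph{The conditional mean.} We prove the first estimate under the weaker assumption
\begin{equation}\label{weak}
|F(r,z)|\le\eta\big(1+h^{-\beta}|z|\big).
\end{equation}
For $r\ge a$ write $B_{a,r}=m_r+\bar B_r$, where $m_r=\EE_aB_{a,r}$. By \eqref{mvn}, $\bar B$ is independent of $\fF_a$, with coordinates $\sigma_i\int_a^rk(r-v)\,dW^i_v$. For $r>a$ the path $m$ is differentiable. The coordinates of $\dot m_r$ are $\sigma_i\int_{-\infty}^ak'(r-v)\,dW^i_v$, and their standard deviations are at most $C\sigma_i(r-a)^{H-1}$. Hence
\[
\mu=\int_a^{a+2h}|\dot m_r|\,dr\qquad\text{satisfies}\qquad|\mu|_{2p}\le C\sqrt p\,h^H .
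\]

For $\varrho\le h$ write $B_r^\varrho-B_a=M_r+Z_r$, where $M$ and $Z$ are the moving averages of $m$ and $\bar B$. Then $|M_r|\le\mu$ on $[a,b]$ and $\int_a^b|\dot M_r|\,dr\le\mu$. The coordinates of $Z$ are independent. The $i$-th coordinate of $Z_r$ has variance $\sigma_i^2\varsigma(r)^2$, where
\[
\varsigma(r)^2=\int_{-\infty}^{r-a}k_\varrho(v)^2\,dv
\]
and $k_\varrho$ is the moving average of $k$. Thus $\varsigma$ is positive and \emph{nondecreasing}, and $\varsigma(b)\le Ch^H$.

The covariance of this coordinate with its derivative is $\sigma_i^2\varsigma\dot\varsigma$. Gaussian regression gives $\EE[\dot Z_r\,|\,Z_r]=\dot\varsigma(r)Z_r/\varsigma(r)$. Therefore
\[
\EE_a\int_a^bF(r,B_r^\varrho-B_a)\dot B^\varrho_r\,dr
=\int_a^b\EE_a\Big[F(r,M_r+Z_r)\Big(\dot M_r+\dot\varsigma(r)\frac{Z_r}{\varsigma(r)}\Big)\Big]\,dr .
\]
By \eqref{weak} and the monotonicity of $\varsigma$, the right-hand side is bounded in modulus by
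\[
C\eta\big(1+h^{-\beta}(\mu+h^H)\big)(\mu+h^H).
\]
As $\varrho\to0$, the integral on the left converges to $J$ in $L^1(\Omega)$. This follows from the continuity of rough integration and the convergence of the lifts in every $L^p(\Omega)$. Since $H\ge\beta$, we conclude that $|\EE_aJ|_p\le Cp\,\eta h^\beta$.

\emph{The fluctuation.} For $[s,t]\subset[a,b]$ put
\[
F_s=F(s,B_{a,s}),\qquad J_{s,t}=\int_s^t(F_r-F_s)\,d\bB_r,\qquad\bar J_{s,t}=J_{s,t}-\EE_sJ_{s,t}.
\]
The function $(r,z)\mapsto F(r,B_{a,s}+z)-F_s$ is $\fF_s$-measurable. On $[s,t]$ it satisfies \eqref{weak}, with $t-s$ in place of $h$ and $\lambda(t-s)^{\beta/2}$ in place of $\eta$. By the first part,
\[
|\EE_sJ_{s,t}|_p\le Cp\,\lambda(t-s)^{3\beta/2}.
\]
If $v$ is the midpoint of $[s,t]$, then
\[
\zeta_{s,t}:=\bar J_{s,t}-\bar J_{s,v}-\bar J_{v,t}=(F_v-F_s)B_{v,t}-\EE_sJ_{s,t}+\EE_sJ_{s,v}+\EE_vJ_{v,t}.
\]
The first expression shows that $\EE_s\zeta_{s,t}=0$. The second shows that $|\zeta_{s,t}|_p\le Cp\,\lambda(t-s)^{3\beta/2}$. Also, $\zeta_{s,t}$ is $\fF_t$-measurable.

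Divide $[a,b]$ into $2^j$ equal intervals. By \eqref{burk}, the sum of $\zeta$ over these intervals has $L^p$ norm at most
\[
Cp^2\lambda h^{3\beta/2}\,2^{-j(3\beta-1)/2},
\]
which is summable in $j$. The sum of $\bar J$ over the same intervals tends to zero in $L^2(\Omega)$. Indeed, its terms are orthogonal, and $|J_{s,t}|_2=O((t-s)^{2\beta})$ by the smoothness of $F$. Telescoping gives $|\bar J_{a,b}|_p\le Cp^2\lambda h^{3\beta/2}$. The second estimate now follows from
\[
J=F(a,0)B_{a,b}+\EE_aJ_{a,b}+\bar J_{a,b}.
\]
This completes the proof. \qed

\end{document}
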